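\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem*{Theorem}{Theorem~\ref{main.thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent\textbf{(\thetheorem)}\ }

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
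\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\title{Frobenius representation type of the rings of invariants of
infinitesimal group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, $G$ an
infinitesimal group scheme over $k$, and $\cP(G)$ the projective variety of
subgroup schemes of $G$ isomorphic to $\alpha_p$. We prove that if $\cP(G)$
contains a curve of positive geometric genus, in particular if
$\dim\cP(G)\geq2$, then there is a small representation $V$ of $G$ such that
$(\Sym V)^G$ does not have finite Frobenius representation type (FFRT).
If $k$ is not algebraic over $\FF_p$, then $\dim\cP(G)\geq1$ suffices.
Thus FFRT fails for a ring of invariants of $\alpha_p^3$ defined over the
prime field, for every $p$. It also fails for every Frobenius kernel of a
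reductive group of semisimple rank at least two. On the other hand, the ring
of invariants of every representation of $\alpha_p$ has FFRT.
\end{abstract}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and $A$ a finitely
generated positively graded $k$-algebra. Write ${}^eA$ for $A$ viewed as a
module through the $e$th Frobenius map. Smith and Van den Bergh \cite{SVdB}
say that $A$ has finite Frobenius representation type (FFRT) if the modules
${}^eA$ have, all together, only finitely many indecomposable summands up to
isomorphism and shifting. They proved that rings of invariants of linearly
reductive groups have this property.

Let $G$ be a finite group scheme, $V$ a finite-dimensional $G$-module,
$S=\Sym V$, and $A=S^G$. The representation $V$ is called small if
$\Spec S\to\Spec A$ is a $G$-torsor outside a closed subset of codimension at
least two. In this case Hashimoto and Kobayashi \cite{HK}, extending the work
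of Hashimoto and Symonds \cite{HSy} on finite groups, determined the leading
term of the decomposition of ${}^eA$:
\[
 \lim_{e\to\infty}\frac{[{}^eA]}{p^{e\dim V}}=\frac{[S]}{\dim_kk[G]}.
\]
So only finitely many indecomposable modules, namely the summands of $S$, have
positive generalized $F$-signature. This is true whether or not $G$ is
linearly reductive. One would like to know whether the finiteness survives
when the summands of signature zero are also counted, that is, whether $A$ has
FFRT.

For constant finite groups, Hashimoto and Singh \cite{HSi} proved FFRT for
monomial representations. They also found a representation of $(\ZZ/3\ZZ)^2$
over the algebraic closure of $\FF_3(t)$ for which it fails. Their argument
uses the infinitely many Frobenius twists of the transcendental parameter $t$,
and they asked what happens over $\overline{\FF}_p$. For infinitesimal $G$,
the ring $A$ lies between $S^q$ and $S$ for some power $q$ of $p$. Such a ring
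has FFRT if it is Cohen--Macaulay, as Shibuta \cite{Shibuta} observed.

In this paper we show that for infinitesimal group schemes the failure of FFRT
is common, and needs no transcendental parameter. It is forced by the geometry
of
\[
 \cP(G)=\PP\bigl(\{x\in\Lie G\mid x^{[p]}=0\}\bigr),
\]
whose points are the subgroup schemes of $G$ isomorphic to $\alpha_p$.

\begin{Theorem}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $G$ an
infinitesimal group scheme over $k$. Assume one of the following.
\begin{enumerate}
\item[\rm(1)] $\cP(G)$ contains an irreducible curve of positive geometric
genus. This is the case if $\dim\cP(G)\geq2$.
\item[\rm(2)] $\dim\cP(G)\geq1$, and $k$ is not algebraic over $\FF_p$.
\end{enumerate}
Then there is a small representation $V$ of $G$ such that $(\Sym V)^G$ does
not have FFRT.
\end{Theorem}

In particular, for each prime $p$ there is a small representation of
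$\alpha_p^3$ over $\FF_p$ whose ring of invariants does not have FFRT,
although by \cite{HK} exactly one indecomposable module has positive
generalized $F$-signature. Failure of linear reductivity alone is not enough:
all rings of invariants of $\alpha_p$ have FFRT
(Proposition~\ref{alpha.prop}).

The theorem falls short of a complete classification. We do not decide the
case where $k=\overline{\FF}_p$ and $\cP(G)$ is a finite union of rational
curves, nor the general case where $\dim\cP(G)=0$. When $k$ is not algebraic
over $\FF_p$, we do get a complete answer for the groups $\alpha_p^n$ and for
the Frobenius kernels of reductive groups.

The proof runs as follows. In low degrees, $H^m(G,S)$ is a sheaf cohomology
group of an open subset of $\Spec A$, so it inherits FFRT from $A$. This
relation between the two cohomologies goes back, for finite groups, to the
work of Ellingsrud--Skjelbred \cite{ES} on depth; see also Kemper
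\cite{Kemper}. Using Carlson's modules \cite{Carlson}, we arrange that a
component of the support of $H^m(G,S)$ is ruled over a prescribed curve in
$\cP(G)$. We then pass to sheaves on this curve, where positive genus
obstructs FFRT, as it does for cones over elliptic curves in \cite{SVdB}.
Looking at components of lowest degree, and the use of Frobenius twists in
case (2), are ideas taken from \cite{HSi}.

Section~2 collects the facts on cohomology and on curves that we need.
Section~3 contains the proof of the theorem, the case of $\alpha_p$, and the
corollaries.

\section{Preliminaries}

\para
Unless stated otherwise, $k$ is an algebraically closed field of
characteristic $p>0$. Graded modules are $\QQ$-graded. For a graded module
$M$, we denote by ${}^eM$ its restriction along the $e$th Frobenius map,
graded by $({}^eM)_{j/p^e}={}^e(M_j)$. We use the same notation for vector
spaces. For sheaves we write $F^e_*$, where $F$ is the absolute Frobenius
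morphism.

\para
Let $B$ be a finitely generated positively graded $k$-algebra. A finite graded
$B$-module $M$ \emph{has FFRT} if there are finite graded modules
$N_1,\ldots,N_s$ such that each ${}^eM$ ($e\geq0$) is a direct sum of shifts
of the $N_i$. We always assume that each $N_i$ is nonzero and actually occurs.
By the Krull--Schmidt theorem, for $M=B$ this is the definition in the
introduction. It is equivalent to the FFRT property of the completion of $B$,
see \cite[section~2]{HSi}.

\para
Let $G$ be an infinitesimal group scheme of height at most $r$, where
$r\geq1$. Set
\[
 \fg=\Lie G,\qquad g=\dim_k\fg,\qquad
 \cN=\{x\in\fg\mid x^{[p]}=0\},\qquad \cP=\cP(G)=\PP(\cN),
\]
with the reduced structures. We use the same letter for a nonzero element of
$\cN$ and for its class in $\cP$. Such an element $x$ gives a closed immersion
$\iota_x:\alpha_p\to G$, whose image we denote by $\alpha_x$. For a $G$-module
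$E$, we write $E^x$ for the kernel of $x$ on $E$. This is the space of
$\alpha_x$-invariants.

Let $V$ be a finite-dimensional $G$-module, $S=\Sym V$, $A=S^G$, and
$X=\Spec S=V^*$. Then $S^{p^r}\subset A\subset S$. So $X\to\Spec A$ is a
finite homeomorphism, and we identify the underlying spaces. Moreover, $S$ is
a graded subalgebra of ${}^rA=A^{1/p^r}$. Hence ${}^rN$ is a graded $S$-module
for each graded $A$-module $N$. We put
\[
 W=\bigcup_{x\in\cP}X^x.
\]
As $\cP$ is projective, $W$ is a closed cone in $X$.

\para\label{SFB.par}
The even part of $H^*(\alpha_p,k)$ is a polynomial ring $k[\beta]$ with
$\deg\beta=2$. For $\zeta\in H^{2j}(G,k)$ with $j>0$, define $f_\zeta$ by
$\iota_x^*\zeta=f_\zeta(x)\beta^j$. It is a regular function on $\cN$,
homogeneous of degree $pj$. We use the following theorem of Suslin,
Friedlander and Bendel:

\begin{quote}\it
For every homogeneous $f\in k[\cN]$ of positive degree, there is a class
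$\zeta\in H^*(G,k)$ of degree $2p^{r-1}\deg f$ such that $f_\zeta=f^{p^r}$.
\end{quote}

\noindent
Indeed, let $V_r(G)$ be the scheme of homomorphisms $\mathbb G_{a(r)}\to G$.
By \cite[Theorem~5.2]{SFB}, the image of the canonical map
$H^{\mathrm{ev}}(G,k)\to k[V_r(G)]$ contains all $p^r$th powers. The statement
above is obtained by restricting to the closed subset $\cN$ of homomorphisms
which factor through the quotient $\alpha_p$ of $\mathbb G_{a(r)}$.

\medskip
The next lemma is the standard realization argument of Carlson
\cite{Carlson}.

\begin{lemma}\label{Carlson.lem}
Let $\Gamma\subset\cP$ be closed. There is a finite-dimensional $G$-module $L$
such that $\dim L^x>(\dim L)/p$ for $x\in\Gamma$, and $\dim L^x=(\dim L)/p$
for $x\in\cP\setminus\Gamma$.
\end{lemma}

\begin{proof}
We need $L$ to be free over $\alpha_x$ exactly when $x\notin\Gamma$. By
(\ref{SFB.par}), $\Gamma$ is the common zero set of finitely many functions
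$f_{\zeta_i}$, where $\zeta_i\neq0$ has positive even degree $m_i$. Let $L_i$
be the kernel of a surjection $\Omega^{m_i}k\to k$ representing $\zeta_i$.
Projective $G$-modules are free over $\alpha_x$, so the restriction of
$\Omega^{m_i}k$ to $\alpha_x$ is the sum of $k$ and a free module. Hence $L_i$
is free over $\alpha_x$ if and only if $f_{\zeta_i}(x)\neq0$.

A tensor product of $\alpha_p$-modules is free if and only if one of the
factors is free, because a non-free module has a summand of dimension prime to
$p$. So $L=\bigotimes_iL_i$ works, the empty product being $k$.
\end{proof}

\begin{lemma}\label{regular.lem}
Let $R=k[G]$ be the regular representation.
\begin{enumerate}
\item[\rm(1)] For $x\in\cP$, we have $\dim R^x=(\dim R)/p$, and no element of
$\fg\setminus kx$ annihilates $R^x$.
\item[\rm(2)] Assume that $R^{\oplus n}$ is a direct summand of $X$, where
$n\geq g+2$. Then $V$ is small, and $W$ has codimension at least $n-g$ in $X$.
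\end{enumerate}
\end{lemma}

\begin{proof}
A subset of $\fg$ generates a restricted subalgebra $\mathfrak h$, which
corresponds to a subgroup scheme $H$ of order $p^{\dim\mathfrak h}$. The
common kernel of the subset on $R$ is $R^H$, of dimension
$(\dim R)/p^{\dim\mathfrak h}$. This proves (1).

It also shows that each nonzero $y\in\fg$ acts nontrivially on $R$. So in (2),
the kernel of $y$ on $X$ has codimension at least $n$. The union of these
kernels is closed, contains $W$, and has codimension at least $n-g$. Outside
this union the stabilizers are infinitesimal with zero Lie algebra, and hence
trivial. So the action is free there.
\end{proof}

\para
The cohomology $H^*(G,S)$ is computed by the Hochschild complex
$C^\bullet=S\otimes_kk[G]^{\otimes\bullet}$, a complex of finite graded
$A$-modules. So $H^m(G,S)$ is a finite graded $A$-module. It vanishes in
negative degrees, and its component of degree zero is $H^m(G,k)$.

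\begin{lemma}\label{support.lem}
Let $m>0$.
\begin{enumerate}
\item[\rm(1)] The support of $H^m(G,S)$ is contained in $W$.
\item[\rm(2)] Let $\zeta\in H^m(G,k)$ and $x\in\cP$ satisfy
$\iota_x^*\zeta\neq0$. Then every $a\in A$ with $a\zeta=0$ in $H^m(G,S)$
vanishes on $X^x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $v\notin W$ be a closed point. Its stabilizer $G_v$ is infinitesimal
and contains no copy of $\alpha_p$. So it is diagonalizable
\cite[IV, \S3]{DG}. Let $I\subset S$ be the ideal of the orbit $G/G_v$. Each
$I^j/I^{j+1}$ is a $(G,k[G/G_v])$-module, and thus is induced from $G_v$. By
Shapiro's lemma it has no higher cohomology. So neither does $S/I^j$.

The completion of $C^\bullet$ at $v$ is the inverse limit of the Hochschild
complexes of the $S/I^j$, and these have finite-dimensional terms. Hence the
completion of $H^m(G,S)$ at $v$ is zero.

(2). For $v\in X^x$, the evaluation $S\to k$ at $v$ is $\alpha_x$-linear. The
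induced map $H^m(G,S)\to H^m(\alpha_p,k)$ sends $a\zeta$ to
$a(v)\iota_x^*\zeta$.
\end{proof}

\begin{proposition}\label{transfer.prop}
Let $m>0$, and assume that $W$ has codimension at least $m+2$ in $X$. If $A$
has FFRT, then so does the graded $S$-module ${}^rH^m(G,S)$.
\end{proposition}

\begin{proof}
Put $U=\Spec A\setminus W$. By Lemma~\ref{support.lem}, $C^\bullet$ restricts
to a resolution of $\cO_U$. As $S$ is Cohen--Macaulay, the assumption on the
codimension gives $H^0(U,\tilde C^i)=C^i$, and $H^j(U,\tilde C^i)=0$ for
$0<j\leq m$. The hypercohomology spectral sequence now yields an isomorphism
of graded $A$-modules
\[
 H^m(U,\cO_U)\cong H^m(G,S).
\]
For a graded $A$-module $N$, let $\Phi(N)$ be the graded $S$-module
${}^rH^m(U,\tilde N)$. Computing with a \v Cech complex on homogeneous
elements, we see that $\Phi$ is additive, takes shifts to shifts, and
satisfies $\Phi({}^eN)\cong{}^e\Phi(N)$.

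If every ${}^eA$ is a sum of shifts of $N_1,\ldots,N_s$, then every
${}^e\Phi(A)$ is a sum of shifts of $\Phi(N_1),\ldots,\Phi(N_s)$. Each
$\Phi(N_i)$ is a finite $S$-module, since a shift of it is a summand of some
${}^e\Phi(A)$.
\end{proof}

\begin{lemma}\label{curve.lem}
Let $\Gamma$ be an integral projective curve whose normalization
$\tilde\Gamma$ has positive genus, and $\cE$ a torsion-free coherent sheaf on
$\Gamma$ with $\chi(\cE)>0$. Then there is no finite set of coherent sheaves
such that $F^e_*\cE$ is a direct sum of members of this set for all large $e$.
\end{lemma}

\begin{proof}
Suppose that such a set exists. Since $\chi(F^e_*\cE)=\chi(\cE)>0$, some
member $\cF$ with $\chi(\cF)>0$ is a summand of $F^e_*\cE$ for infinitely many
$e$. Take a prime $\ell\neq p$ with $\ell>\rank\cF$.

The map $\Pic^0\Gamma\to\Pic^0\tilde\Gamma$ is surjective. Its kernel is a
connected affine commutative group, and hence is $\ell$-divisible. So there is
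a line bundle $\mathcal L$ of order $\ell$ on $\Gamma$ whose pullback to
$\tilde\Gamma$ is nontrivial. Let $\sigma:\Gamma'\to\Gamma$ be the associated
cyclic \'etale cover. Its pullback to $\tilde\Gamma$ is smooth and connected,
so $\Gamma'$ is integral. Let $z$ be a smooth point of $\Gamma'$. As
$\sigma_*\cO_{\Gamma'}$ is a sum of $\ell$ line bundles of degree zero,
\[
 \chi\bigl((\sigma^*\cF)(-z)\bigr)=\ell\chi(\cF)-\rank\cF>0.
\]
So $(\sigma^*\cF)(-z)$ has a nonzero section. On the other hand, $\sigma$ is
\'etale, so $\sigma^*F^e_*\cE\cong F^e_*\sigma^*\cE$. By the projection
formula,
\[
 H^0\bigl(\Gamma',(\sigma^*F^e_*\cE)(-z)\bigr)
 \cong{}^eH^0\bigl(\Gamma',(\sigma^*\cE)(-p^ez)\bigr).
\]
The right-hand side is zero for large $e$, because $\sigma^*\cE$ is
torsion-free and $\Gamma'$ is integral. This is a contradiction.
\end{proof}

\section{Frobenius representation type of the rings of invariants}

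\begin{theorem}\label{main.thm}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $G$ an
infinitesimal group scheme over $k$. Assume one of the following.
\begin{enumerate}
\item[\rm(1)] $\cP(G)$ contains an irreducible curve of positive geometric
genus. This is the case if $\dim\cP(G)\geq2$.
\item[\rm(2)] $\dim\cP(G)\geq1$, and $k$ is not algebraic over $\FF_p$.
\end{enumerate}
Then there is a small representation $V$ of $G$ such that $(\Sym V)^G$ does
not have FFRT.
\end{theorem}

If $\dim\cP\geq2$, then $\cP$ contains an irreducible surface, which has a
finite surjection onto $\PP^2$. Some component of the preimage of a smooth
cubic dominates the cubic, and so has positive geometric genus. This explains
the second sentence of (1). We treat case (1) in
(\ref{choice.par})--(\ref{end.par}), and case (2) in
(\ref{points.par})--(\ref{end2.par}).

\para\label{choice.par}
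Let $\Gamma\subset\cP$ be an integral projective curve of positive geometric
genus. Choose $L$ as in Lemma~\ref{Carlson.lem}. By (\ref{SFB.par}), there is
a class $\zeta\in H^m(G,k)$, with $m$ positive and even, such that $f_\zeta$
does not vanish identically on $\Gamma$. Put
\[
 E=L\oplus R,\qquad n=g+m+2,\qquad X=E^{\oplus n},\qquad V=X^*.
\]
By Lemma~\ref{regular.lem}, $V$ is small and $W$ has codimension at least
$m+2$.

\para\label{scroll.par}
We describe the part of $W$ lying over $\Gamma$. Let $b$ be the minimum of
$\dim E^x$ on $\Gamma$, and $\Gamma^\circ$ the dense open subset where it is
attained. The action of $\fg$ gives a map
$E\otimes\cO\to E\otimes\cO(1)$ of vector bundles on the normalization
$\tilde\Gamma$. Its kernel is a subbundle $K=K_L\oplus K_R$ of rank $b$. At a
point over $x\in\Gamma$, the fiber of $K$ is contained in $E^x$, with equality
if $x\in\Gamma^\circ$. The fiber of $K_R$ always equals $R^x$, since
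$\dim R^x$ is constant.

Let $Z'\subset\Gamma\times X$ be the image of the total space of
$K^{\oplus n}$, and $Z\subset X$ the image of $Z'$. Both are closed and
irreducible, and we give them the reduced structures. We have
$\dim Z'=nb+1$. For $v\in Z$, the space $\fg_v=\{y\in\fg\mid yv=0\}$ is
nonzero. So
\[
 Z^\circ=\{v\in Z\mid\dim\fg_v=1\}
\]
is open in $Z$ and stable under scaling. The rule $v\mapsto\fg_v$ defines a
morphism $\rho:Z^\circ\to\Gamma$. The preimage of $Z^\circ$ in $Z'$ is the
graph of $\rho$, so we may also regard $Z^\circ$ as an open subscheme of $Z'$.

\begin{lemma}\label{scroll.lem}
The complement $Z'\setminus Z^\circ$ has codimension at least two in $Z'$. In
particular, $Z'\to Z$ is birational. Moreover, $Z$ is an irreducible component
of $W$.
\end{lemma}

\begin{proof}
Consider a fiber of $K^{\oplus n}$ at a point over $x\in\Gamma$. It contains
$(R^x)^{\oplus n}$. By Lemma~\ref{regular.lem}, the kernel of any
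$y\in\fg\setminus kx$ on this fiber has codimension at least $n$. So the
vectors $v$ in the fiber with $\fg_v\neq kx$ form a subset of codimension at
least $n-g\geq2$. This proves the first assertion, and shows that
$\dim Z=nb+1$.

The set $W$ is the union of $Z$, the finitely many spaces $X^x$ with
$x\in\Gamma\setminus\Gamma^\circ$, and the set
$W'=\bigcup_{y\in\cP\setminus\Gamma}X^y$. A general point $v$ of $Z$ lies in
$Z^\circ$ and satisfies $\rho(v)\in\Gamma^\circ$. So it lies in none of these
finitely many spaces. For $y\in\cP\setminus\Gamma$, we have
$\dim E^y=(\dim E)/p<b$. So the closure of $W'$ has dimension at most
$n(b-1)+g<\dim Z$. Therefore $W$ agrees with $Z$ near the generic point of
$Z$.
\end{proof}

\para
Suppose, for a contradiction, that $A$ has FFRT. By
Proposition~\ref{transfer.prop}, the $S$-module $T={}^rH^m(G,S)$ has FFRT.
Let $\eta\subset S$ be the homogeneous prime ideal of $Z$. For all but
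finitely many $x\in\Gamma$ we have $\iota_x^*\zeta\neq0$, so
Lemma~\ref{support.lem}~(2) gives $T_\eta\neq0$. By
Lemma~\ref{support.lem}~(1) and Lemma~\ref{scroll.lem}, $\eta$ is minimal in
the support of $T$.

The functor $N\mapsto\bar N=N/\Ker(N\to N_\eta)$ on graded $S$-modules is
additive, and commutes with shifts and with ${}^e(-)$. So $\bar T$ has FFRT.
Its only associated prime is $\eta$, so $\eta^{[p^{e_0}]}\bar T=0$ for some
$e_0$. Thus
\[
 M={}^{e_0}\bar T
\]
is a nonzero finite torsion-free graded module over $k[Z]=S/\eta$, and it has
FFRT. Let $N_1,\ldots,N_s$ be as in the definition of FFRT for $M$. They are
also torsion-free over $k[Z]$.

\para
Let $N$ be a finite torsion-free graded $k[Z]$-module. Define
\[
 \Psi(N)=\rho_*(\tilde N|_{Z^\circ})=\bigoplus_{j\in\QQ}\Psi(N)_j.
\]
This is a graded $\cO_\Gamma$-module, since $\rho$ is invariant under scaling.
The functor $\Psi$ is additive and commutes with shifts. As the absolute
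Frobenius commutes with all morphisms,
\begin{equation}\tag{$*$}\label{star.eq}
 \Psi({}^eN)_{j/p^e}\cong F^e_*\bigl(\Psi(N)_j\bigr).
\end{equation}

Let $i:Z^\circ\to Z'$ be the inclusion. The sheaf $\tilde N|_{Z^\circ}$ is
torsion-free, and $Z'\setminus Z^\circ$ has codimension at least two in the
variety $Z'$. Hence $i_*(\tilde N|_{Z^\circ})$ is coherent
\cite[(5.11.1)]{EGA}. Its direct image under the affine morphism
$Z'\to\Gamma$ is $\Psi(N)$. So $\Psi(N)$ is a finitely generated graded
$\cO_\Gamma\otimes_kS$-module. In particular, each $\Psi(N)_j$ is a
torsion-free coherent sheaf on $\Gamma$. Moreover, the degrees $j$ with
$\Psi(N)_j\neq0$ are bounded below, and lie in finitely many cosets of $\ZZ$.
Note that $\Psi(N)\neq0$ if $N\neq0$.

\begin{lemma}\label{chi.lem}
There is some $j$ such that $\chi(\Psi(M)_j)>0$.
\end{lemma}

\begin{proof}
Choose $c\in\QQ$ with $\bigoplus_{h\in\ZZ}\Psi(M)_{c+h}\neq0$. This graded
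module defines a coherent sheaf $\cF$ of positive rank on the projective
variety $\PP(Z')\subset\Gamma\times\PP(X)$, which has dimension $nb$. Let
$\cO(1)$ be the pullback of the hyperplane bundle of $\PP(X)$. It is ample
over $\Gamma$. As $\PP(Z')\to\PP(Z)$ is birational, its top self-intersection
number is $\deg\PP(Z)>0$.

For large $h$, the direct image of $\cF(h)$ on $\Gamma$ is $\Psi(M)_{c+h}$,
and the higher direct images vanish. Hence
\[
 \chi(\Psi(M)_{c+h})=\chi(\cF(h))
 =\rank\cF\cdot\deg\PP(Z)\,\frac{h^{nb}}{(nb)!}+O(h^{nb-1}),
\]
and this is positive for large $h$.
\end{proof}

\para\label{end.par}
Fix $j$ as in Lemma~\ref{chi.lem}, and put $\cE=\Psi(M)_j$. Let $a$ be the
lowest degree of $\Psi(M)$. Let $\cE_i$ be the component of lowest degree of
$\Psi(N_i)$. Choose $\varepsilon>0$ such that, for every $i$, any two distinct
degrees occurring in $\Psi(N_i)$ differ by at least $\varepsilon$.

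Take $e$ so large that $(j-a)/p^e<\varepsilon$. The module $\Psi({}^eM)$ is a
sum of shifts of the $\Psi(N_i)$, and it vanishes in degrees less than
$a/p^e$. If one of these summands is nonzero in degree $j/p^e$, then its
lowest degree lies in the interval $[a/p^e,j/p^e]$. By the choice of
$\varepsilon$, this lowest degree equals $j/p^e$.

By \eqref{star.eq}, it follows that $F^e_*\cE$ is a direct sum of copies of
$\cE_1,\ldots,\cE_s$ for all large $e$. This contradicts
Lemma~\ref{curve.lem}, and case (1) is proved.

\para\label{points.par}
Now assume (2), and let $\Gamma\subset\cP$ be any integral projective curve.
Put $m=2p^{r-1}$ and $H=H^m(G,k)$. For $x\in\cN$, let $\lambda_x\in H^*$ be
the functional $\zeta\mapsto f_\zeta(x)$. By (\ref{SFB.par}), the $p^r$th
power of every linear form on $\fg$ agrees on $\cN$ with $f_\zeta$ for some
$\zeta\in H$. So $x\mapsto\lambda_x$ defines a nonconstant morphism
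$\Gamma\to\PP(H^*)$. Let $\PP(\Lambda)$ be the linear span of its image, and
$d=\dim\Lambda\geq2$.

The image is irreducible and lies in no hyperplane of $\PP(\Lambda)$. So we
can choose points $x_0,\ldots,x_d$ of $\Gamma$, and scale the corresponding
functionals $\lambda_0,\ldots,\lambda_d$, in such a way that
$\lambda_1,\ldots,\lambda_d$ is a basis of $\Lambda$ and
$\lambda_0=\lambda_1+\cdots+\lambda_d$. Write
$\lambda_x=\sum_ic_i(x)\lambda_i$. The ratio $c_2/c_1$ is a nonconstant
rational function on $\Gamma$, so it omits only finitely many values. Choose
$x_{d+1}\in\Gamma$ such that $c_1(x_{d+1})\neq0$ and
$t=(c_2/c_1)(x_{d+1})$ is transcendental over $\FF_p$. Put
$\lambda_{d+1}=\lambda_{x_{d+1}}$.

Let $\mathcal C$ be the category of finite-dimensional vector spaces equipped
with $d+2$ subspaces. The Krull--Schmidt theorem holds in $\mathcal C$.
Consider the object
\[
 Q=(\Lambda^*;\Ker\lambda_0,\ldots,\Ker\lambda_{d+1}).
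\]
The transpose of an endomorphism of $Q$ has $\lambda_0,\ldots,\lambda_d$ as
eigenvectors, and hence is a scalar. So $Q$ is indecomposable. The number $t$
is an isomorphism invariant of $Q$, and the corresponding invariant of
${}^eQ$ is $t^{1/p^e}$. Thus the ${}^eQ$ are pairwise non-isomorphic
indecomposable objects. Choosing a complement to $\bigcap_i\Ker\lambda_i$ in
$H$, we see that $Q$ is a direct summand of
$(H;\Ker\lambda_0,\ldots,\Ker\lambda_{d+1})$.

\para\label{end2.par}
Put $n=g+m+2$ and
\[
 V=(R^*)^{\oplus n}\oplus\bigoplus_{i=0}^{d+1}k[G/\alpha_{x_i}].
\]
By Lemma~\ref{regular.lem}, $V$ is small and $W$ has codimension at least
$m+2$. Let $\eta_i$ be the generic point of $X^{x_i}$. We claim that
\[
 \Ker\bigl(H\to H^m(G,S)_{\eta_i}\bigr)=\Ker\lambda_i.
\]
The inclusion $\subset$ is Lemma~\ref{support.lem}~(2). For the converse, let
$u_i\in V^G\subset A$ be the constant function $1$ in the summand
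$k[G/\alpha_{x_i}]$. For $\zeta\in H$, the product $u_i\zeta$ is the image of
$\zeta$ under
\[
 H^m(G,k)\to H^m(G,k[G/\alpha_{x_i}])\to H^m(G,S).
\]
By Shapiro's lemma, the first map is the restriction to $\alpha_{x_i}$. So
$u_i\zeta=0$ if $\lambda_i(\zeta)=0$. Evaluation at the base point of
$G/\alpha_{x_i}$, extended by zero on the other summands, is a point of
$X^{x_i}$ at which $u_i$ takes the value $1$. So $u_i$ is a unit at $\eta_i$,
and the claim follows.

For a finite graded $S$-module $N$, let $\Theta(N)\in\mathcal C$ be the
component $N_0$ of degree zero, with the subspaces
$\Ker(N_0\to N_{\eta_i})$. The functor $\Theta$ is additive and commutes with
${}^e(-)$. Put $T={}^rH^m(G,S)$. By the claim, ${}^{e+r}Q$ is a summand of
$\Theta({}^eT)$ for each $e$.

Suppose that $A$ has FFRT. By Proposition~\ref{transfer.prop}, each ${}^eT$ is
a sum of shifts of finitely many fixed modules. Since ${}^eT$ vanishes in
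negative degrees, a summand contributes to $\Theta({}^eT)$ only if its lowest
degree is zero. This determines the shift. So all the $\Theta({}^eT)$ are sums
of finitely many fixed objects of $\mathcal C$. This contradicts the last
paragraph of (\ref{points.par}), and the proof of Theorem~\ref{main.thm} is
complete.\qed

\medskip
We turn to a positive result. The step in which projective summands are split
off follows the method of \cite{HSy}.

\begin{proposition}\label{alpha.prop}
For every finite-dimensional $\alpha_p$-module $V$, the ring
$(\Sym V)^{\alpha_p}$ has FFRT.
\end{proposition}

\begin{proof}
The action is given by a degree-preserving derivation $\delta$ of $S$ with
$\delta^p=0$, and $A=\Ker\delta$. By the Jordan normal form, $V$ is defined
over $\FF_p$. As FFRT is preserved by extension of perfect fields, we may work
over $\FF_p$.

Call a finite graded free $S$-module with an $S$-linear endomorphism of degree
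zero a \emph{pair}. For $e\geq1$, $({}^eS,{}^e\delta)$ is a pair whose kernel
is ${}^eA$. So it suffices to show that these pairs are sums of shifts of
finitely many fixed pairs. The pair for $V_1\oplus V_2$ is the tensor product
over $\FF_p$ of the pairs for $V_1$ and $V_2$. Hence we may assume that $V$ is
a single Jordan block, with a basis $z_1,\ldots,z_d$.

For a finite-dimensional $\alpha_p$-module $D$, let $h(D)$ be the number of
its non-free Jordan blocks. Then $h(D)=\dim H^i(\alpha_p,D)$ for every
$i\geq1$. So $h(D/D')\leq h(D)+h(D')$ for a submodule $D'$. In our case $W$ is
a line. By Lemma~\ref{support.lem}, applied after extending the field, the
module $H^1(\alpha_p,S)$ has dimension at most one. Thus there is a constant
$C$ with $h(S_j)\leq C$ for all $j$.

Let $q=p^e$, $P=\FF_p[z_1^q,\ldots,z_d^q]$, and $\bar S=S/P_+S$. The $z_i^q$
form a regular sequence of invariants, so $h(\bar S_j)\leq2^dC$ for all $j$.
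Fix a residue class $c$ modulo $q$, and consider the free $P$-module
$N=\bigoplus_{j\equiv c}S_j$. The quotient $\bar N=N/P_+N$ is concentrated in
at most $d$ degrees, all between $0$ and $d(q-1)$. So
$\bar N=D\oplus D'$ as graded $\alpha_p$-modules, where $D$ is free and
$\dim D'\leq pd2^dC$.

Put $\Lambda=P[\delta]/(\delta^p)$. Lifting homogeneous generators of $D$, we
get a $\Lambda$-linear injection $P\otimes D\to N$. Its cokernel $N'$ is
$P$-free of rank $\dim D'$. As $\Lambda\cong\Hom_P(\Lambda,P)$, we have
$\Ext^1_\Lambda(N',\Lambda)=\Ext^1_P(N',P)=0$. So $N$ is the sum of $N'$ and a
graded free $\Lambda$-module.

In a homogeneous basis of $N'$, the degrees of the basis elements differ by
multiples of $q$ less than $dq$. So $\delta$ acts on $N'$ by a matrix of size
at most $pd2^dC$, whose entries are forms of degree less than $d$ in
$z_1^q,\ldots,z_d^q$ with coefficients in $\FF_p$. Identify $P$ with $S$ by
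$z_i^q\mapsto z_i$. Then there are only finitely many possibilities for the
pair $N'$ up to shifting, independently of $e$ and $c$.
\end{proof}

\begin{corollary}\label{elementary.cor}
Let $G=\alpha_p^n$.
\begin{enumerate}
\item[\rm(1)] If $n\geq3$, then $G$ has a small representation over $\FF_p$
whose ring of invariants does not have FFRT.
\item[\rm(2)] Assume that $k$ is not algebraic over $\FF_p$. Then
$(\Sym V)^G$ has FFRT for every $V$ if and only if $n\leq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\cP(G)=\PP^{n-1}$. So (2) follows from Theorem~\ref{main.thm} and
Proposition~\ref{alpha.prop}.

For (1), let $\Gamma\subset\PP^{n-1}$ be a smooth plane cubic defined over
$\FF_p$. Let $\beta_i\in H^2(G,\FF_p)$ be the pullback of $\beta$ from the
$i$th factor. Then $f_{\beta_i}$ is the $p$th power of the $i$th coordinate.
So in the proof of Lemma~\ref{Carlson.lem}, we can take for the $\zeta_i$ the
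equations of $\Gamma$ evaluated at $\beta_1,\ldots,\beta_n$. Then $L$, and
hence the representation $V$ of (\ref{choice.par}), is defined over $\FF_p$.
If its ring of invariants had FFRT over $\FF_p$, then it would have FFRT over
$\overline{\FF}_p$, and this contradicts (\ref{end.par}).
\end{proof}

\begin{corollary}\label{reductive.cor}
Let $\mathbf G$ be a connected reductive group over $k$, and $G$ its $r$th
Frobenius kernel, where $r\geq1$.
\begin{enumerate}
\item[\rm(1)] If $\mathbf G$ has semisimple rank at least two, then $G$ has a
small representation whose ring of invariants does not have FFRT.
\item[\rm(2)] Assume that $k$ is not algebraic over $\FF_p$. Then
$(\Sym V)^G$ has FFRT for every $G$-module $V$ if and only if $\mathbf G$ is a
torus.
\end{enumerate}
\end{corollary}

\begin{proof}
The variety $\cP(G)$ is stable under $\mathbf G$, and contains the class of
every root vector $e_\gamma$. Let $\theta$ be the highest root of an
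irreducible component of the root system. The reduced stabilizer of the line
$ke_\theta$ in the corresponding simple factor is a proper parabolic subgroup.
So the orbit $O$ of this line has dimension at least one. It has dimension at
least two if the component has rank at least two.

Suppose that there is a second component, and let $\gamma$ be one of its
roots. Then $e_\gamma$ commutes with the elements of the cone over $O$, and is
not in their span. So $\cP(G)$ contains the join of $O$ and $ke_\gamma$, which
has dimension at least two.

Now (1) and the ``only if'' part of (2) follow from Theorem~\ref{main.thm}. If
$\mathbf G$ is a torus, then $(\Sym V)^G$ is a graded direct summand of
$\Sym V$, and has FFRT by \cite[Proposition~3.1.6]{SVdB}.
\end{proof}

\end{document}
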